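\documentstyle[12pt]{article}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqn}{\begin{eqnarray}}
\newcommand{\eeqn}{\end{eqnarray}}
\newcommand{\noi}{\noindent}
\begin{document}

\begin{center}
{\large\bf How Large Can the Tri-linear Couplings\\ of Electroweak Bosons Be?}

\vspace*{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noi{\small I will show that the couplings $L_{9L}$ and $L_{9R}$, through which a symmetry breaking sector modifies the $WW\gamma$ and $WWZ$ vertices, obey a bound of the Froissart type. If the sector has threshold $M$ and its null-plane currents connect states of bounded isospin, the anomalous couplings can exceed $M_W^2/M^2$ by at most a factor of order $\ln^2(1/g)$. Partial-wave unitarity allows a factor $1/g^2$. The coefficient of the squared logarithm is determined, and is optimal for the form-factor conditions used. For a Higgs doublet coupled to isospins up to $3/2$ and for $M\geq5$ TeV, one finds $|L_{9L}|\leq0.9$ and $|L_{9R}|\leq1.2$. This is about 10 and 50 times below the unitarity limits, and at least 3 and 10 times below the CMS diboson limits. As usual for such bounds, loops of light particles are neglected below threshold.}

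\section{Symmetry breaking and the tri-linear couplings}
\subsection{A question of size}

The Standard Model now has all its particles, and the Higgs boson behaves, within errors, as it should. What we still do not know is whether the fields that give the $W$ and $Z$ their mass are point-like. The longitudinal bosons belong to the symmetry breaking sector, so any structure in that sector should show in their self-couplings.

In 1995 Boudjema \cite{Boudjema} argued that, among the tri-linear anomalies, priority should go to the two operators
\beqn
{\cal L}_{9L}&=&-ig\,\frac{L_{9L}}{16\pi^2}\,{\rm Tr}\,(W^{\mu\nu}D_\mu\Sigma\, D_\nu\Sigma^\dagger)\;,\nonumber\\
{\cal L}_{9R}&=&-ig'\,\frac{L_{9R}}{16\pi^2}\,{\rm Tr}\,(B^{\mu\nu}D_\mu\Sigma^\dagger D_\nu\Sigma)\;,
\eeqn
where $\Sigma$ collects the Goldstone bosons. He reported that a 500 GeV $e^+e^-$ collider could reach $L_9\sim1$--$2$, and took $|L_9|\sim10$ as the largest plausible value. That benchmark rested on naturalness \cite{Ruj}: the neighbouring coefficient $L_{10}$ is measured to be small. But $L_{10}$ is an independent parameter, so the argument gives an expectation and not a bound.

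Later work has left the issue open. The standard counting for a composite Higgs \cite{SILH} gives anomalies of order $M_W^2/M^2$, with $M$ the mass of the new states. A different counting \cite{Remedios} enhances them by $g_*/g$, with $g_*$ a strong coupling. Partial-wave unitarity \cite{Corbett,Bresciani} permits both, because it only limits an amplitude that carries a factor $g^2$.

The closest result is that of Albert, Kosva and Rastelli \cite{AKR}, for pions at large $N$. They bound the analogue of $L_9$ by the square root of a current two-point coefficient times a pion scattering coefficient. Their bound uses the absence of exotic mesons and needs the decay constant as input; it can be the stronger one when that constant is large. The bound below needs no scattering data and allows exotic isospins.

Two old tools will be used. One is null-plane current algebra \cite{DGM}, with its interpretation in terms of a transverse charge distribution \cite{Soper}. The other is the method of Meiman and Okubo \cite{Okubo}, which has often been supplemented with measured spacelike values of a form factor (see for instance \cite{ACD}). A positive transverse density is known to give $F\leq1$ at spacelike momenta, and lower bounds on the radius \cite{HP}. The tail of that density is known to be governed by timelike data \cite{MSW}. What is new, to my knowledge, is the bound on the negative part of the density for any maximal isospin, and the resulting logarithmic {\em upper} bound on the radius.

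\subsection{From couplings to form factors}

With two-point corrections set aside, as in \cite{Boudjema}, the phenomenological parameters of \cite{HPZH} are
\beq\label{map}
\Delta g_1^Z=\frac{g^2L_{9L}}{32\pi^2c_w^2}\;,\quad
\Delta\kappa_\gamma=\frac{g^2(L_{9L}+L_{9R})}{32\pi^2}\;,\quad
\Delta\kappa_Z=\Delta g_1^Z-\frac{s_w^2}{c_w^2}\Delta\kappa_\gamma\;.
\eeq
These relations fix my sign convention.

Now switch off the gauge couplings. I take the symmetry breaking sector to have the custodial group $SU(2)_L\times SU(2)_R$, with hypercharge acting on the light scalars as $T_R^3$. Let $\phi^+$ be the charged scalar that becomes $W_L^+$, and define
\beq
\langle\phi^+(p')|J^{3\mu}_{L,R}|\phi^+(p)\rangle=\frac12(p+p')^\mu F_{L,R}(t)\;,\qquad F_{L,R}(t)=1+a_{L,R}\,t+\dots
\eeq
The slope $a$ is one sixth of a squared charge radius. In the {\em linear} realisation $\phi^+$ belongs to a Higgs doublet and the currents are taken in the symmetric phase. In the {\em non-linear} realisation it is a Goldstone boson of the broken phase. Both will be treated.

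To relate $a$ to $L_9$, compare the terms growing with $s$ in $e^+e^-\to W_L^+W_L^-$ with those in $e^+e^-\to\phi^+\phi^-$. For right- and left-handed electrons respectively, the equivalence theorem gives
\beqn
\frac{g'^2}{2}a_R&=&-\frac{e^2}{2M_W^2}(\Delta\kappa_\gamma-\Delta\kappa_Z)\;,\nonumber\\
\frac{g^2}{4}a_L+\frac{g'^2}{4}a_R&=&-\frac{1}{2M_W^2}\left[e^2\Delta\kappa_\gamma+\left(\frac{g^2}{2}-e^2\right)\Delta\kappa_Z\right].
\eeqn
Together with (\ref{map}) this means
\beq\label{La}
L_{9L,9R}=-8\pi^2v^2a_{L,R}\;,\quad \Delta g_1^Z=-M_Z^2a_L\;,\quad \Delta\kappa_\gamma=-M_W^2(a_L+a_R)\;,
\eeq
with $v=246$ GeV. The sign of $L_9$ is opposite to the one customary for pions. In the linear realisation, (\ref{La}) serves as the definition of $L_9$.

From here on $F$ stands for either form factor, and $g$ for the corresponding gauge coupling. There are three assumptions.

\begin{itemize}
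\item[{\bf A.}] $F$ is real-analytic and polynomially bounded in the plane cut along $t\geq M^2$. Thus loops of light particles are dropped below the threshold $M$.
\item[{\bf B.}] The sector does not drive $g$ to a Landau pole below $\Lambda=10M$.
\item[{\bf C.}] The null-plane isospin densities obey the local current algebra, and the states that they generate from $\phi^+$ have isospin at most $I$.
\end{itemize}

\noi Assumption C holds at leading order in $1/N$ in a confining theory, where the states in question are single mesons. In the simplest composite Higgs models the doublet is made of a doublet and a singlet of each $SU(2)$, so that $I=1/2$. Technicolour has $I=1$. Define
\beq\label{nuK}
\begin{array}{lll}
\mbox{linear:}&\nu=(2I-1)/6\;,&K^2=96\pi^2(1+M^2/\Lambda^2)/g^2\;,\\[1mm]
\mbox{non-linear:}\;\;&\nu=(2I-1)/2\;,\quad&K^2=192\pi^2(1+M^2/\Lambda^2)/g^2\;.
\end{array}
\eeq

\noi{\bf The result.} {\em Under A, B and C,}
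\beq\label{main}
-0.13-2.31\,\nu-0.034\,K\;\leq\; aM^2\;\leq\;2.19+2.31\,\nu+0.034\,K\;.
\eeq
{\em Moreover, as $K\to\infty$ at fixed $\nu$,}
\beq\label{log}
-\left(\frac{\nu}{\pi^2}+o(1)\right)\ln^2K\;\leq\; aM^2\;\leq\;\left(\frac{1+\nu}{\pi^2}+o(1)\right)\ln^2K\;.
\eeq

\noi Equation (\ref{main}) is adapted to the physical gauge couplings. Equation (\ref{log}) gives the true dependence on $K$.

\section{Bounding the radius}
\subsection{The spacelike side: how much isospin can be negative?}

Let $\chi$ be a region of the transverse plane, with positions measured from the centre of longitudinal momentum. Let $T^a(\chi)$ be the integral of $J^{a+}$ over $\chi$ and over $x^-$, at $x^+=0$. These charges are additive in $\chi$, and the algebra in C reads \cite{DGM}
\beq
[T^a(\chi),T^b(\chi')]=i\epsilon^{abc}\,T^c(\chi\cap\chi')\;.
\eeq
It also applies to spontaneously broken currents, whose Goldstone pole drops out of $J^+$ at $q^+=0$ \cite{Weinberg}. The form factor is the Fourier transform of the isospin distribution \cite{Soper}:
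\beq\label{density}
F(-q^2)=\int J_0(qb)\,d\mu(\vec b)\;,\qquad \mu(\chi)=2\langle\phi^+|T^3(\chi)|\phi^+\rangle\;.
\eeq
The measure $\mu$ has total mass 1, but it need not be positive. I claim that
\beq\label{neg}
\mu(\chi)\geq-\nu\qquad\mbox{for every }\chi\;.
\eeq

To see this, let $T_1$ be the charges in $\chi$ and $T_2$ those in its complement. They generate two commuting $SU(2)$'s, whose sum $T$ is the total isospin. Decompose the space of states into representations $(j_1,j_2)$. Each one contains total isospin $j_1+j_2$, so $j_1+j_2\leq I$.

In the non-linear case one has $\langle T^3\rangle=1/2$, and therefore
\[
\mu(\chi)=\langle T^3\rangle+\langle T_1^3-T_2^3\rangle\geq\frac12-I\;,
\]
which is (\ref{neg}).

In the linear case $\phi^+$ is a pure doublet, so it has components only where $|j_1-j_2|=1/2$. The operator $T_1^3$ does not mix different $(j_1,j_2)$. On each component the projection theorem gives
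\beq
2\langle T_1^3\rangle=\frac23\left[j_1(j_1+1)-j_2(j_2+1)+\frac34\right]
=\left\{\begin{array}{ll}1+2j_2/3\;,&j_1=j_2+\frac12\;,\\[1mm]-2j_1/3\;,&j_1=j_2-\frac12\;.\end{array}\right.
\eeq
In the second case $2j_1+\frac12\leq I$, so the value is at least $-(2I-1)/6$. Averaging over the components proves (\ref{neg}). Two separated constituents of isospins $j$ and $j+\frac12$ saturate it.

Taking $\chi$ to be the set on which $\mu$ is negative, we learn that the negative part of $\mu$ has mass at most $\nu$. The positive part then has mass at most $1+\nu$. Since $-0.403<J_0\leq1$,
\beq\label{range}
-0.403-1.403\,\nu\;\leq\;F(-q^2)\;\leq\;1+1.403\,\nu\;.
\eeq
For $\nu=0$ one also has $a=\frac14\int b^2d\mu\geq0$. This sign is the familiar consequence of the Cabibbo--Radicati sum rule \cite{CR}; in the Higgs context it was discussed in \cite{LRV}.

\subsection{The timelike side}

Let $\rho={\rm Im}\,\Pi/\pi$ be the spectral function of the gauged current. A massless complex scalar of unit charge contributes $|F|^2/48\pi^2$ to it. Our scalars have charge $\pm1/2$. There are $n_s=2$ of them in a doublet, while in the non-linear case I keep only $\phi^+\phi^-$, so that $n_s=1$. All other states contribute positively, hence
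\beq
\rho(s)\geq\frac{n_s}{192\pi^2}\,|F(s)|^2\;.
\eeq
Positivity of the running $1/g^2$ at Euclidean momentum $\Lambda$ requires
\beq
\int_{M^2}^\infty ds\;\frac{\Lambda^2\,\rho(s)}{s(s+\Lambda^2)}\leq\frac1{g^2}\;.
\eeq
For $s\geq M^2$ one has $M^2/s\leq(\Lambda^2+M^2)/(s+\Lambda^2)$. It follows that
\beq\label{norm}
M^2\int_{M^2}^\infty\frac{ds}{s^2}\,|F(s)|^2\leq K^2\;,
\eeq
with $K$ as in (\ref{nuK}).

The rest of this section uses only A, (\ref{density}), (\ref{neg}) and (\ref{norm}). I set $M=1$.

\subsection{Putting the two together}

Map the cut plane onto the unit disc by $t=4z/(1+z)^2$, and define
\beq
G(z)=\sqrt{1-z^2}\,F(t)=1+z\,G_1(z)\;,\qquad G_1(0)=4a\;.
\eeq
On the circle $z=e^{i\theta}$ one has $|ds/s^2|=\frac12|\sin\theta|\,d\theta$ and $|1-z^2|=2|\sin\theta|$. By A and (\ref{norm}), $G$ is in the Hardy space $H^2$, with
\beq\label{hardy}
\|G_1\|\leq\|G\|\leq R\equiv\frac{2K}{\sqrt\pi}\;,\qquad \|G\|^2=\int_0^{2\pi}\frac{d\theta}{2\pi}\,|G|^2\;.
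\eeq
On its own this gives the Meiman--Okubo bound $|a|\leq R/4$.

To bring in the spacelike information, choose distinct points $x_1,\dots,x_p$ in $(0,1)$. The point $z=-x_j$ corresponds to $t=-Q_j^2$ with $Q_j^2=4x_j/(1-x_j)^2$. The product $P(z)=\prod_k(z+x_k)/(1+x_kz)$ has unit modulus on the circle, so
\[
\left|\oint\frac{dz}{2\pi i}\,\frac{G_1(z)}{z\,P(z)}\right|\leq R\;.
\]
Evaluating the residues at $0$ and at the $-x_j$, and multiplying by $P(0)$, one gets
\beq\label{pick}
\left|\,4a-\sum_jc_j\,\frac{1-\sqrt{1-x_j^2}\;F(-Q_j^2)}{x_j}\right|\leq R\prod_kx_k\;,
\eeq
where
\[
c_j=(1-x_j^2)\prod_{k\neq j}\frac{x_k(1-x_jx_k)}{x_k-x_j}\;.
\]
Each added point multiplies the large term $R$ by a number below one. The price is a form factor value that (\ref{range}) keeps of order one.

Two points are enough for the physical couplings. With $x_1=1/5$ and $x_2=3/5$ one finds $c_1=1.2672$ and $c_2=-0.2816$, and (\ref{pick}) becomes
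\beq\label{two}
\left|\,a-1.4667+1.5520\,F(-5/4)-0.0939\,F(-15)\right|\leq0.03\,R\;.
\eeq
Inserting (\ref{range}) and rounding outwards gives (\ref{main}).

\subsection{The squared logarithm}

The idea behind (\ref{log}) is the one behind the Froissart bound \cite{Froissart}. A density whose tail is limited by something like $Ke^{-b}$, and whose total weight is limited too, cannot put much charge beyond $b\sim\ln K$. I will now show that the limiting radius is $(2/\pi)\ln K$.

Put $t=-\sinh^2u$, with $u=x+iy$ and $|y|<\pi/2$. Then $z=(1-\cosh u)/(1+\cosh u)$. From (\ref{hardy}) one has $|G(z)|\leq R/\sqrt{1-|z|^2}$, that is,
\beq
|F|\leq\frac{R\,|1+\cosh u|^2}{4\sqrt{|\cosh u|\;{\rm Re}\cosh u}}\leq\frac{R\cosh x}{\cos y}\;.
\eeq
Here I used $\cosh x\cos y={\rm Re}\cosh u\leq|\cosh u|\leq\cosh x$. Thus $F/\cosh u$ is bounded by $R/\cos^2y$ in the strip. On the real axis it is bounded by $B=1+2\nu$, because of (\ref{density}) and (\ref{neg}).

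Apply the three-lines theorem between $y=0$ and $y=\pm y_0$, where $y_0=\pi/2-1/\ln K$. For $|y|\leq y_0$ this gives
\beq\label{type}
|F|\leq B\,|\cosh u|\,e^{\ell|y|}\;,\qquad
\ell=\frac1{y_0}\ln\frac{R}{\cos^2y_0}=\left(\frac2\pi+o(1)\right)\ln K\;.
\eeq

Now take any sequence of admissible form factors with $K\to\infty$, and rescale them as $f_K(k)=F(-k^2/\ell^2)$. On compact sets of complex $k$ one has $\ell u\to k$, so (\ref{type}) bounds the $f_K$ locally uniformly. By Montel's theorem, every subsequence has a further subsequence converging locally uniformly to an even entire function $f$, with
\[
f(0)=1\;,\qquad |f(k)|\leq Be^{|{\rm Im}\,k|}\;.
\]

The $f_K$ are the Fourier transforms of the measures $\mu$ rescaled by $b\to b/\ell$. Passing to a further subsequence, their positive and negative parts converge vaguely. The difference of the limits is a measure $\mu_\infty$ whose positive part has mass at most $1+\nu$ and whose negative part has mass at most $\nu$. Testing against Schwartz functions, and using $|f_K|\leq B$ on the real axis, shows that the Fourier transform of $\mu_\infty$ is $f(|\vec k|)$.

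For a complex two-vector $\vec k$ one has $|{\rm Im}\sqrt{\vec k\cdot\vec k}\,|\leq|{\rm Im}\,\vec k|$. The Paley--Wiener--Schwartz theorem \cite{Hormander} states that a distribution whose Fourier transform is entire, and bounded by a polynomial times $e^{|{\rm Im}\,\vec k|}$, is supported in the closed unit disc. So $\mu_\infty$ is supported there.

Derivatives at the origin converge along with the functions. Therefore
\beq
\frac{a}{\ell^2}\;\longrightarrow\;-\frac12f''(0)=\frac14\int_{b\leq1}b^2\,d\mu_\infty\;\in\;\left[-\frac\nu4\,,\,\frac{1+\nu}4\right].
\eeq
Every subsequence thus has a further subsequence with its limit in this interval. This proves (\ref{log}).

\subsection{Can one do better?}

Not with the same ingredients: both constants in (\ref{log}) are optimal among functions satisfying A, (\ref{density}), (\ref{neg}) and (\ref{norm}). To show it I need a positive ring of charge at the limiting radius.

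For $\kappa>0$ and $\delta\geq1$ let
\beq
\hat h(q)=\cos(\kappa w)\,e^{-\delta w^2}\;,\quad w={\rm arcsinh}\,2q\;,\qquad h(r)=\int\frac{dq}{2\pi}\,\hat h(q)\,e^{iqr}\;.
\eeq
The function $h$ is real and even. For $r>0$, wrap the contour around the cut that starts at $q=i/2$. This gives $h(r)=\int_{1/2}^\infty\alpha(m)e^{-mr}dm$, with
\[
|\alpha(m)|\leq\frac1\pi\cosh\frac{\pi\kappa}2\;e^{\delta\pi^2/4-\delta x^2}\;,\qquad 2m=\cosh x\;.
\]
Hence the $L^1$ and $L^2$ norms of $\alpha$ are at most $C_\delta\,e^{\pi\kappa/2}$, with $C_\delta$ independent of $\kappa$.

Let ${\cal N}=\int_0^\infty h^2dr$. By Plancherel's theorem and the Riemann--Lebesgue lemma, ${\cal N}$ tends to a positive constant as $\kappa\to\infty$. Define
\beq
F_0(t)=\frac1{\cal N}\int_0^\infty h(r)^2J_0(r\sqrt{-t})\,dr=\frac1{\cal N}\int_1^\infty\frac{(\alpha*\alpha)(m)}{\sqrt{m^2-t}}\,dm\;.
\eeq
The first form shows that $F_0(0)=1$ and that the density is positive. The second shows that $F_0$ is analytic in the cut plane. With ${\rm Re}\sqrt t\geq0$ and $m\geq1$ one has $|m^2-t|\geq|m-{\rm Re}\sqrt t\,|$. Splitting the integral according to whether the latter is below or above 1 gives
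\[
|F_0|\leq\frac{4\|\alpha\|_2^2+\|\alpha\|_1^2}{\cal N}\leq C'_\delta\,e^{\pi\kappa}
\]
for large $\kappa$. So (\ref{norm}) holds with $\ln K=\pi\kappa+O(1)$.

The slope follows from the same two theorems:
\beq
F_0'(0)=\frac{\int\hat h'^2\,dq}{4\int\hat h^2\,dq}
=\kappa^2\left[\frac{\int e^{-2\delta w^2}\cosh^{-2}w\;dq}{\int e^{-2\delta w^2}\,dq}+o(1)\right].
\eeq
The ratio in the bracket tends to 1 as $\delta\to\infty$. Thus $F_0'(0)/\ln^2K$ can be made as close to $1/\pi^2$ as one likes. The form factors $(1+\nu)F_0-\nu$ and $1+\nu-\nu F_0$ then approach the two ends of (\ref{log}).

I do not claim that these extremal functions come from a field theory. Simple models do show that {\em some} logarithm is needed. Take a chain of gauge groups $SU(2)_1\times\dots\times SU(2)_n$ as in \cite{Son}, with couplings $g_j$. Attach it at one end to the electroweak field $W_0$, and let the Higgs be a doublet of the last group. The mass terms are $\frac12\sum_jf_j^2(W_j-W_{j-1})^2$.

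At tree level $F=W_n/W_0$, evaluated on the equations of motion. The mass matrix is tridiagonal, so Cramer's rule gives $F=\prod_km_k^2/(m_k^2-t)$. Each factor has a positive density, and so $\nu=0$. Solving the equations to first order in $t$ gives
\[
a=\sum_j f_j^{-2}\sum_{k\geq j}g_k^{-2}\;.
\]
Choose $f_j=m/g_j$ and $g_j=2^jg$, which respects $\sum g_j^{-2}<g^{-2}$. Then $a\geq n/m^2$. In terms of $V_j=W_j/g_j$, with $V_0=0$, the mass terms are $\frac12m^2\sum(V_j-\frac12V_{j-1})^2$, so that $M\geq m/2$. Hence
\beq
aM^2\geq\frac14\log_2(g_n/g)\;,
\eeq
which grows without limit as $g\to0$ at fixed $g_n$.

Nor is much lost at the physical coupling. Three sites with $g_j=0.7,\,2.1,\,6.3$ have $a=3.23/m^2$ and $M^2=0.61\,m^2$. This gives $aM^2\simeq2$, about half of what (\ref{main}) will be seen to allow.

\vspace*{0.3cm}
\noi{\em An objection:}\\
Does not every interacting theory contain multi-particle states of arbitrarily high isospin?

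\noi\underline{Answer:} It does. Like A, assumption C is a leading-order statement. Its only role is to give a value to $\nu$, and the bounds hold in terms of $\nu$ however that number is obtained. Equation (\ref{two}) is linear and involves $F$ at only two momenta of order $M$, so small corrections to those values produce small corrections to the bound.

There is one real exception. When the current couples through tree-level exchange of elementary vector bosons, the algebra need not be saturated by states of bounded isospin. Then $\nu$ must be computed directly, as I have just done for the chain. I make no general claim for such models.

\section{Present and future measurements}

At the TeV scale $g\simeq0.63$ and $g'\simeq0.36$. Equation (\ref{nuK}) then gives $K_L\leq50$ and $K_R\leq86$ in the linear case, and $K_L\leq70$ and $K_R\leq122$ in the non-linear case. Table 1 follows from (\ref{main}) and (\ref{La}), together with $a\geq0$ when $\nu=0$. No use is made of $L_{10}$ or of any other precision measurement.

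\begin{table}[htb]
\caption{\em Allowed ranges. The $L_9$ columns are for $M=5$ TeV and scale as $1/M^2$.}
\vspace*{0.3cm}
\centering
\begin{tabular}{|l||c|c||c|c|}
\hline
&$a_LM^2$&$a_RM^2$&$L_{9L}$&$L_{9R}$\\
\hline
Linear, $I=1/2$&$[0,3.9]$&$[0,5.2]$&$[-0.8,0]$&$[-1.0,0]$\\
Linear, $I=3/2$&$[-2.6,4.7]$&$[-3.9,5.9]$&$[-0.9,0.5]$&$[-1.2,0.8]$\\
Linear, $I=5/2$&$[-3.4,5.5]$&$[-4.6,6.7]$&$[-1.1,0.7]$&$[-1.3,0.9]$\\
Non-linear, $I=1$&$[-3.7,5.8]$&$[-5.5,7.5]$&$[-1.2,0.8]$&$[-1.5,1.1]$\\
\hline
\end{tabular}
\end{table}

The unitarity analysis of \cite{Corbett} gives $|f_W|s\leq87$ and $|f_B|s\leq617$, one operator at a time. Here $f_{W,B}=-2a_{L,R}$ are the dimensionful coefficients of the usual operators ${\cal O}_{W,B}$. At $s=M^2$ these limits read $|a_L|M^2\leq44$ and $|a_R|M^2\leq309$. The Meiman--Okubo bound alone would give about 14 and 24. The first row of the table has 3.9 and 5.2, at the price of assumption C.

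As for data, CMS \cite{CMS19} obtained $-2.00<f_W<2.65$ and $-8.78<f_B<8.54$ in TeV$^{-2}$, at 95\% confidence level. Since $L_9=4\pi^2v^2f$, this is
\beq
-4.8<L_{9L}<6.3\;,\qquad -21<L_{9R}<21\;.
\eeq
The recent analysis of the full Run 2 sample \cite{CMS26} tightens these by 30--40\%. It uses diboson masses up to 4.55 TeV, which is why I have tabulated $M=5$ TeV. For that threshold and $I\leq3/2$, the table is stronger than the updated limits by a factor of at least 3 for $L_{9L}$, and at least 10 for $L_{9R}$. It already reaches the level of 1--2 that \cite{Boudjema} expected from a 500 GeV linear collider. Fits with more channels, and future lepton colliders, can of course go beyond the CMS numbers. A measurement also does not depend on my assumptions.

The bound becomes more useful still if an anomaly is found. Suppose that $|\Delta\kappa_\gamma|=10^{-2}$, with negligible two-point corrections. If this came from $L_{9R}$, unitarity would let the new physics wait until 14 TeV. For a doublet with $I\leq3/2$, the table gives
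\beq
M\leq M_W\sqrt{\frac{4.7+5.9}{10^{-2}}}\simeq2.6\;{\rm TeV}\;.
\eeq
Conversely, the counting of \cite{Remedios} suggests $a_LM^2\sim g_*/g$, which is about 20 for $g_*=4\pi$. By (\ref{main}) such a value requires $\nu>6.9$. Within assumption C, the Higgs would have to couple to states of isospin above 20.

The loops omitted in A make $L_9$ run below $M$. The rate is of order $(1-\kappa_V^2)/12$ per unit of $\ln\mu^2$, where $\kappa_V$ is the Higgs coupling to vector bosons in Standard Model units. For $1-\kappa_V^2$ below 0.1 the shift is under 0.1 across two decades in energy. This is an estimate and not part of the proof; the table should be read as applying at a scale near $M$. I have also said nothing about the transverse coupling $\lambda$, or about the quartic couplings $L_{1,2}$.

To conclude, for sectors of bounded isospin the smallness of $L_{9L}$ and $L_{9R}$ does not have to be inferred from that of $L_{10}$. Current algebra limits how much isospin can be displaced inside a longitudinal $W$, and analyticity limits how far it can be displaced. Together they keep the tri-linear anomalies within a squared logarithm of $M_W^2/M^2$.

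\end{document}
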